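\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\newcommand{\ress}{\rho_{\mathrm{ess}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title[Spectral gap for non-uniformly expanding maps]{Spectral gap for non-uniformly expanding maps: a characterization and the optimal range of potentials}
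\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Ruelle-Perron-Frobenius operator of a local homeomorphism with Lipschitz inverse branches has a spectral gap on H\"older or smooth observables. For a $C^1$ local diffeomorphism and a H\"older potential, the gap holds on some H\"older space if and only if the free energy, computed with the folding entropy, has a unique maximizing measure, and this measure is totally ergodic and has only positive Lyapunov exponents. No transitivity, expansivity or smallness is assumed. An exact formula for the essential spectral radius gives the precise range of H\"older exponents. For the maps of Castro and Varandas we obtain the gap in the optimal range $\sup\phi-\inf\phi<\log\deg(f)-\log q$, with no condition on the H\"older constant of $\phi$. Finally, we disprove a conjecture of Bomfim and Carneiro.
\end{abstract}

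\maketitle

\section{Introduction}

For a uniformly expanding map and a H\"older potential, the theory of Sinai, Ruelle and Bowen (see \cite{Bo75}) rests on one fact: the transfer operator has a spectral gap. Uniqueness of the equilibrium state, exponential mixing, limit theorems and analyticity of the pressure all follow from it. Without uniform expansion the gap may be lost, as happens for the geometric potential of a map with a neutral fixed point. It is then natural to ask for which maps and potentials it survives.

In arbitrary dimension, much of the work concerns maps that expand outside a region $\cA$, contract only mildly inside it, and have at most $q<\deg(f)$ preimages of each point in $\cA$. Varandas and Viana \cite{VV10} constructed the equilibrium states of these maps for H\"older potentials with $\sup\phi-\inf\phi<\log\deg(f)-\log q$. Castro and Varandas \cite{CV13}, extending work of Arbieto and Matheus \cite{AM06}, proved the spectral gap when both the oscillation of $\phi$ and the H\"older constant of $e^{\phi-\inf\phi}$ are small. Smallness conditions of this kind are also present in the later papers \cite{BCV16,BBCS24}. For the wider class of hyperbolic potentials of Ramos and Viana \cite{RV17}, the gap was obtained by Afonso, Ramos and Siqueira \cite{ARS19} for topologically exact maps, again under a smallness condition on the potential, and under a bound on the contraction.

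More is known when negative Lyapunov exponents are absent. For transitive circle maps we refer to Kloeckner \cite{Kl20}, Bomfim and Carneiro \cite{BC23} and Bomfim and Fernandes \cite{BF23}. The closest result to ours is due to Bomfim and Carneiro \cite{BC25}. It gives the gap on $C^r$, for integer $r\ge1$, when the map is positively expansive and the potential is $C^r$ and expanding on average. It relies on the upper bound for the essential spectral radius found by Campbell and Latushkin \cite{CL97}, which is expressed through the metric entropy. Gundlach and Latushkin \cite{GL03} showed that such a bound is an equality for expanding maps.

Here we give a necessary and sufficient condition for the gap, valid for all maps and potentials in the setting of \cite{CV13}, with none of its hypotheses on expansion or oscillation. The relevant entropy turns out to be Ruelle's folding entropy \cite{Ru96}. With it, the formula of Gundlach and Latushkin extends to every local diffeomorphism (Theorem~\ref{t.A}), and the gap can be read from the measures that maximize the free energy (Theorem~\ref{t.B}). With the metric entropy both statements would be false. We deduce the gap for hyperbolic potentials without the extra conditions of \cite{ARS19}, and in the whole range of \cite{VV10} without transitivity (Corollary~\ref{c.2} and Theorem~\ref{t.C}). We also find a non-expanding map for which every H\"older potential has a gap (Theorem~\ref{t.D}). Stability under perturbations of the map, the other subject of \cite{CV13}, is not treated.

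Instead of invariant cones we use Lasota-Yorke inequalities and Hennion's theorem \cite{He93}. The idea of lowering the H\"older exponent to exploit a Lyapunov exponent goes back to Le Page \cite{LP82}. The entropy estimates of Section~\ref{s.prelim} are variants of known ones, proved here because our maps need not be differentiable. For variational principles of this type see \cite{ABL11,LWZ20} and, for subadditive potentials, \cite{CFH08}. For the inequality between metric and folding entropy see \cite{Ru96,Liu03}.

The results are stated in Section~\ref{s.statements}, and Section~\ref{s.prelim} collects the preliminary estimates. The essential spectral radius is computed in Section~\ref{s.ess}. Section~\ref{s.gap} deals with the peripheral spectrum and its statistical consequences. Section~\ref{s.examples} contains the examples.

\section{Statement of the main results}\label{s.statements}

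\subsection{Setting}

Throughout, $M$ is a compact connected Riemannian manifold without boundary, of dimension $m\ge1$ and with distance $d$. The map $f:M\to M$ is a local homeomorphism whose local inverses are Lipschitz, hence a covering of finite degree $\deg(f)$. The potential $\phi:M\to\R$ is H\"older continuous, $S_n\phi=\sum_{j<n}\phi\circ f^j$, and
\[
\cL_\phi g(x)=\sum_{f(y)=x}e^{\phi(y)}g(y).
\]
We write $\la$ for the spectral radius of $\cL_\phi$ on $C^0(M)$.

For $r>0$ let $(C^r,\|\cdot\|_r)$ be the usual space of complex functions of class $C^r$, a H\"older space when $r$ is not an integer. We call $r$ \emph{admissible} if $\phi\in C^r$ and, in case $r\ge1$, $f$ is a $C^r$ local diffeomorphism. All small $r$ are admissible. The operator $\cL_\phi$ has a \emph{spectral gap} on $C^r$ if its spectrum consists of an algebraically simple eigenvalue $\la_1>0$ and a compact subset of $\{|z|<\la_1\}$. Its essential spectral radius is denoted by $\ress(\cL_\phi|C^r)$.

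Let $\ell_n(y)$ be the infimum, over small neighborhoods $V$ of $y$, of the Lipschitz constant of $(f^n|V)^{-1}$. For a $C^1$ local diffeomorphism, $\ell_n(y)=\|Df^n(y)^{-1}\|$. In general $\ell_n$ is bounded and upper semicontinuous, and $\ell_{n+k}\le\ell_n\cdot\ell_k\circ f^n$. For an invariant probability $\mu$, Kingman's theorem allows us to define
\[
\chi(y)=-\lim_n\frac1n\log\ell_n(y),\qquad
\chi(\mu)=\int\chi\,d\mu=-\inf_n\frac1n\int\log\ell_n\,d\mu .
\]
Both take values in $[-\Lambda,+\infty]$, where $\Lambda=\log^+\sup\ell_1$. In the differentiable case $\chi(y)$ is the smallest Lyapunov exponent. We say that $\mu$ is \emph{expanding} if $\chi(y)>0$ almost everywhere, and \emph{totally ergodic} if it is ergodic for every iterate of $f$.

\subsection{Folding entropy and equilibrium states}

Any Borel probability $\eta$ can be written as $\int\eta_x\,d(f_*\eta)(x)$, where $\eta_x$ is a probability on the finite set $f^{-1}(x)$. Its \emph{folding entropy} is
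\[
F(\eta)=F(f,\eta)=\int H(\eta_x)\,d(f_*\eta)(x),
\]
where $H$ is the Shannon entropy. For $r\ge0$ put
\[
P_r(\phi)=\sup\Big\{F(\mu)+\int\phi\,d\mu-r\chi(\mu):\ \mu\text{ an invariant probability}\Big\},
\]
the last term being omitted if $r=0$. An invariant probability that attains $P_0(\phi)$ is a \emph{folding equilibrium state}. We shall see that these always exist and that $\la=e^{P_0(\phi)}$. As usual, an \emph{equilibrium state} is a maximizer of $h_\mu(f)+\int\phi\,d\mu$, and the supremum of this quantity is $\Ptop(f,\phi)$. The two entropies agree on measures with $\chi(y)\ge0$ almost everywhere (Lemma~\ref{l.entropy}).

\subsection{Main results}

If $x\ne x'$ are close enough, each $y\in f^{-n}(x)$ is paired with the point $y'\in f^{-n}(x')$ on the same inverse branch. Set
\[
Z_n(r)=\limsup_{d(x,x')\to0}\ \sum_{f^n(y)=x}e^{S_n\phi(y)}\Big(\frac{d(y,y')}{d(x,x')}\Big)^r .
\]

\begin{maintheorem}\label{t.A}
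Let $r$ be admissible. Then $\ress(\cL_\phi|C^r)\le e^{P_r(\phi)}$, with equality if $f$ is a $C^1$ local diffeomorphism. If $r<1$ then, whether or not $f$ is differentiable, $\ress(\cL_\phi|C^r)=\lim_nZ_n(r)^{1/n}$.
\end{maintheorem}

The next theorem is our main result. With the convention $\inf\emptyset=\infty$, let
\[
r_*=\inf\Big\{\frac{P_0(\phi)-F(\eta)-\int\phi\,d\eta}{|\chi(\eta)|}:\ \eta\text{ invariant},\ \chi(\eta)<0\Big\}.
\]

\begin{maintheorem}\label{t.B}
\emph{(1)} Let $r$ be admissible. Then $\cL_\phi$ has a spectral gap on $C^r$ if and only if $\ress(\cL_\phi|C^r)<\la$ and there is a unique folding equilibrium state, which is totally ergodic.

\emph{(2)} If $f$ is a $C^1$ local diffeomorphism, the following are equivalent:
\begin{itemize}
\item[(i)] $\cL_\phi$ has a spectral gap on $C^r$ for some admissible $r$;
\item[(ii)] $\cL_\phi$ has a spectral gap on $C^r$ for all small $r>0$;
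\item[(iii)] there is a unique folding equilibrium state, and it is totally ergodic and expanding.
\end{itemize}
In this case the gap holds for an admissible $r$ if and only if $r<r_*$.

\emph{(3)} Without differentiability, \emph{(iii)} still implies $r_*>0$ and the gap for every admissible $r<r_*$.
\end{maintheorem}

\begin{maincorollary}\label{c.1}
Suppose that $\cL_\phi$ has a spectral gap on $C^r$. Then the folding equilibrium state is $\mu=h\nu$, where $0\le h\in C^r$, $\cL_\phi h=\la h$, and $\nu$ is a probability with $\cL_\phi^*\nu=\la\nu$. There are $C>0$ and $\tau<1$ such that
\begin{equation}\label{e.decay}
\Big|\int(v\circ f^n)\,g\,d\mu-\int v\,d\mu\int g\,d\mu\Big|\le C\tau^n\|v\|_{L^1(\nu)}\|g\|_r
\end{equation}
for all $v\in L^1(\nu)$, $g\in C^r$ and $n\ge0$. The measure $\mu$ is exact, real $C^r$ observables satisfy the central limit theorem, and $P_0$ is analytic near $\phi$ in $C^r(M,\R)$.
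\end{maincorollary}

We now return to ordinary equilibrium states.

\begin{maincorollary}\label{c.2}
Assume that $\bigcup_nf^{-n}(x)$ is dense for every $x\in M$. Suppose that the supremum defining $\Ptop(f,\phi)$ may be restricted to expanding measures, and that no ergodic non-expanding measure attains it. Then $r_*>0$, the operator $\cL_\phi$ has a spectral gap on $C^r$ for every admissible $r<r_*$, $\la=e^{\Ptop(f,\phi)}$, and $h\nu$ is the unique equilibrium state.
\end{maincorollary}

The hypothesis on $\phi$ holds if the free energies of the ergodic non-expanding measures stay away from $\Ptop(f,\phi)$. This is the case for the hyperbolic potentials of \cite{RV17,ARS19}.

The next result needs no transitivity. It applies to maps for which there are $L\ge1$, $\sigma>1$, $q<\deg(f)$ and $\cA\subset M$ such that
\begin{itemize}
\item[(H1)] $\ell_1\le L$ on $\cA$ and $\ell_1\le\sigma^{-1}$ on $M\setminus\cA$;
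\item[(H2)] every point has at most $q$ preimages in $\cA$.
\end{itemize}
These conditions follow from those with the same names in \cite{CV13}.

\begin{maintheorem}\label{t.C}
Suppose that $\sup\phi+P_s(0)<P_0(\phi)$ for some $s\ge1$. This holds if $f$ satisfies \emph{(H1)}, \emph{(H2)} and
\begin{equation}\label{e.C}
e^{\sup\phi-\inf\phi}\big(qL^s+(\deg(f)-q)\sigma^{-s}\big)<\deg(f).
\end{equation}
Then $\cL_\phi$ has a spectral gap on $C^r$ for every admissible $r\le s$, and $h>0$. If $s\ge m$, then $\la=e^{\Ptop(f,\phi)}$ and $h\nu$ is the unique equilibrium state.
\end{maintheorem}

Given any $V<\log\deg(f)-\log q$, we may first take $s\ge m$ large and then $L$ close to $1$, so that \eqref{e.C} holds for every H\"older potential of oscillation at most $V$, whatever its H\"older constant. Remark~\ref{r.compare} compares \eqref{e.C} with the exact hypotheses of \cite{CV13,VV10}. Example~\ref{ex.sharp} shows that the bound $\log\deg(f)-\log q$ cannot be raised.

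Bomfim and Carneiro conjectured that every $C^2$ local diffeomorphism that is not uniformly expanding admits a H\"older potential with no spectral gap on H\"older functions \cite[Conjecture~A of the arXiv version]{BC23}. They proved it for transitive non-invertible circle maps. It fails in dimension two.

\begin{maintheorem}\label{t.D}
The map of $\T^2=\R^2/\mathbb Z^2$ given by
\[
f(x,y)=\Big(2x,\ 2y-\frac1{2\pi}\cos^2(\pi x)\sin(2\pi y)\Big)
\]
is a real analytic, topologically exact local diffeomorphism that is not uniformly expanding. For every $r>0$ and every $\phi\in C^r(\T^2,\R)$, the operator $\cL_\phi$ has a spectral gap on $C^r$. Moreover, $\Ptop(f,\cdot)$ is analytic on $C^r(\T^2,\R)$.
\end{maintheorem}

\section{Preliminaries}\label{s.prelim}

\subsection{Folding entropy}

We often use Gibbs' inequality: for a probability vector $p$ one has $H(p)+\sum p_ia_i\le\log\sum e^{a_i}$, with equality when $p_i$ is proportional to $e^{a_i}$.

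\begin{lemma}\label{l.F}
For every Borel probability $\eta$ one has $F(f^n,\eta)=\sum_{j<n}F(f^j_*\eta)$ and
\begin{equation}\label{e.dual}
F(\eta)=\inf_{\psi\in C^0(M,\R)}\Big\{\int\log\cL_\psi1\,d(f_*\eta)-\int\psi\,d\eta\Big\}.
\end{equation}
In particular $F$ is concave and upper semicontinuous.
\end{lemma}

\begin{proof}
Given $f^n(y)$, one determines $y$ by choosing $f^{n-1}(y),\dots,f(y),y$ in turn. So the first identity is the chain rule for $H$. Gibbs' inequality on each fibre gives ``$\le$'' in \eqref{e.dual}. For the bounded Borel function $\psi(y)=\max\{\log\eta_{f(y)}(\{y\}),-K\}$, the expression in braces is at most $F(\eta)+\log(1+\deg(f)e^{-K})$. Approximate $\psi$ by continuous functions, boundedly and almost everywhere for the measure $\int\sum_{f(y)=x}\delta_y\,d(f_*\eta)(x)$, and let $K\to\infty$.
\end{proof}

\begin{lemma}\label{l.fibre}
Let $\eta_n$ be a probability carried by a single fibre of $f^n$, and suppose that $\bar\eta_n=\frac1n\sum_{j<n}f^j_*\eta_n$ converges to $\mu$ along a subsequence. Then $\mu$ is invariant and $F(\mu)\ge\limsup\frac1nH(\eta_n)$ along that subsequence.
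\end{lemma}

\begin{proof}
Invariance is clear. By Lemma~\ref{l.F}, $H(\eta_n)=F(f^n,\eta_n)\le nF(\bar\eta_n)$, and $F$ is upper semicontinuous.
\end{proof}

\begin{lemma}\label{l.entropy}
Every invariant probability $\eta$ satisfies
\[
F(\eta)\le h_\eta(f)\le F(\eta)+m\int\max\{0,-\chi\}\,d\eta .
\]
\end{lemma}

\begin{proof}
Let $\cB$ be the Borel $\sigma$-algebra. If $\zeta$ is a finite partition into sets on which $f^n$ is injective, then $H_\eta(\zeta\,|\,f^{-n}\cB)=F(f^n,\eta)=nF(\eta)$. For $n=1$ this gives $F(\eta)\le h_\eta(f,\zeta)\le h_\eta(f)$.

Fix $n$ and a continuous function $b\ge\log^+\ell_n$. Choose $\zeta$ so fine that, for each $W\in\zeta$, the map $(f^n|W)^{-1}$ has Lipschitz constant at most $c_W=\exp(1+\inf_Wb)$. Let $\xi_\vep$ be a Voronoi partition of a maximal $\vep$-separated set. Its elements have diameter at most $2\vep$ and contain balls of radius $\vep/2$. By comparing volumes, an element of $\zeta\vee f^{-n}\xi_\vep$ inside $W$ meets at most $Cc_W^m$ elements of $\xi_\vep$, where $C$ depends only on $M$. Hence
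\[
h_\eta(f^n,\xi_\vep)\le H_\eta(\xi_\vep\,|\,f^{-n}\xi_\vep)\le H_\eta(\zeta\,|\,f^{-n}\xi_\vep)+\log C+m\int(b+1)\,d\eta .
\]
As $\vep\to0$, the left side tends to $nh_\eta(f)$. The first term on the right tends to $nF(\eta)$, because conditional expectations with respect to $\xi_\vep$ converge to the identity on $L^1(\eta)$. Let $b$ decrease to $\log^+\ell_n$, divide by $n$, and use Kingman's theorem and bounded convergence.
\end{proof}

\subsection{Pressure estimates}

For $r\ge0$ consider the positive submultiplicative sequence
\[
Q_n(r)=\sup_{x\in M}\sum_{f^n(y)=x}e^{S_n\phi(y)}\ell_n(y)^r,
\]
where $\ell_n^0=1$. Note that $Q_n(0)=\|\cL_\phi^n1\|_0$ is the norm of $\cL_\phi^n$ on $C^0(M)$.

\begin{proposition}\label{p.var}
One has $P_r(\phi)=\lim\frac1n\log Q_n(r)=\inf\frac1n\log Q_n(r)$, and the supremum defining $P_r(\phi)$ is attained. In particular $\la=e^{P_0(\phi)}\ge\deg(f)e^{\inf\phi}$.
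\end{proposition}

\begin{proof}
The functions $a_n=S_n\phi+r\log\ell_n$ are upper semicontinuous and subadditive. For invariant $\mu$, Gibbs' inequality on the fibres of $f^n$ gives $nF(\mu)+\int a_n\,d\mu\le\log Q_n(r)$. Thus $P_r(\phi)\le\frac1n\log Q_n(r)$.

Conversely, pick a fibre of $f^n$ on which $\sum e^{a_n}\ge Q_n(r)/2$. Let $\eta_n$ be the probability on it proportional to $e^{a_n}$, so that
\[
\log(Q_n(r)/2)\le H(\eta_n)+\int a_n\,d\eta_n .
\]
Let $\mu$ be a limit point of $\bar\eta_n$. Fix $k$ and a continuous function $b\ge a_k$. Cut $[0,n)$ into consecutive blocks of length $k$ and two shorter end pieces, and average over the $k$ possible phases. This gives $a_n\le C+\frac1kS_nb$, with $C$ independent of $n$. By Lemma~\ref{l.fibre},
\[
\lim\frac1n\log Q_n(r)\le F(\mu)+\frac1k\int b\,d\mu .
\]
The infimum of the right side over $b$ and $k$ is $F(\mu)+\int\phi\,d\mu-r\chi(\mu)$.
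\end{proof}

The compactness argument in the next proof is similar to one used in \cite{BC25}.

\begin{lemma}\label{l.rstar}
One has $P_r(\phi)<P_0(\phi)$ for some $r>0$ if and only if $\chi(\mu)>0$ for every folding equilibrium state $\mu$. In this case $P_r(\phi)<P_0(\phi)$ precisely for $0<r<r_*$.
\end{lemma}

\begin{proof}
A folding equilibrium state with $\chi(\mu)\le0$ forces $P_r\ge P_0$ for all $r$. Conversely, suppose that $P_{r_j}\ge P_0$ with $r_j\downarrow0$, and let $\mu_j$ attain $P_{r_j}$. Then $\chi(\mu_j)\le0$ and $F(\mu_j)+\int\phi\,d\mu_j\ge P_0-r_j\Lambda$. As $F$ is upper semicontinuous and $\mu\mapsto\chi(\mu)$ is lower semicontinuous, any limit point of $\mu_j$ is a folding equilibrium state with $\chi(\mu)\le0$.

Assume now that $\chi(\mu)>0$ for all folding equilibrium states. Since $P_r$ is attained, $P_r<P_0$ means that $F(\eta)+\int\phi\,d\eta-r\chi(\eta)<P_0$ for each invariant $\eta$. This is automatic when $\chi(\eta)\ge0$. So the inequality holds for $r<r_*$ and fails for $r>r_*$. It also fails for $r=r_*$, because $P_{r+\vep}\le P_r+\vep\Lambda$.
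\end{proof}

\subsection{Quasi-compact operators}

Let $T$ be a bounded operator on $C^r$. Since $C^r$ embeds compactly in $C^0$, Hennion's theorem \cite{He93} shows that inequalities $\|T^ng\|_r\le a_n\|g\|_r+C_n\|g\|_0$, for all $n$ and $g$, imply $\ress(T)\le\liminf a_n^{1/n}$. We also use the formula $\ress(T)=\lim\|T^n\|_{\mathrm{ess}}^{1/n}$, where $\|\cdot\|_{\mathrm{ess}}$ is the distance to the compact operators. The spectrum outside the closed disc of radius $\ress(T)$ consists of isolated eigenvalues of finite algebraic multiplicity.

\section{Ruelle-Perron-Frobenius operator in $C^r$: essential spectral radius}\label{s.ess}

In this section $r$ is admissible. Constants denoted by $C$ do not depend on $n$, while those denoted by $C_n$ may. The sequence $Z_n(r)$ is submultiplicative, and it is positive because inverse branches are not constant. Letting the pairs $(x,x')$ converge to a point of the diagonal, we see that $Z_n(r)\le Q_n(r)$.

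\subsection{Upper bound}

\begin{lemma}\label{l.LY}
For all $n\ge1$ and $g\in C^r$,
\begin{align*}
\|\cL_\phi^ng\|_r&\le 2Z_n(r)\|g\|_r+C_n\|g\|_0&&\text{if }r<1,\\
\|\cL_\phi^ng\|_r&\le CQ_n(r)\|g\|_r+C_n\|g\|_0&&\text{if }r\ge1.
\end{align*}
\end{lemma}

\begin{proof}
Let $r<1$, and let $|g|_r$ be the H\"older constant of $g$. Choose $\delta=\delta(n)$ so small that the sum defining $Z_n(r)$ is at most $2Z_n(r)$ whenever $d(x,x')<\delta$. For such points write
\[
\cL_\phi^ng(x)-\cL_\phi^ng(x')=\sum_ye^{S_n\phi(y)}\big(g(y)-g(y')\big)+\sum_y\big(e^{S_n\phi(y)}-e^{S_n\phi(y')}\big)g(y').
\]
The first sum is at most $2Z_n(r)|g|_r\,d(x,x')^r$ in modulus. The second is at most $C_n\|g\|_0\,d(x,x')^r$, since the inverse branches of $f,\dots,f^n$ are Lipschitz. The increments with $d(x,x')\ge\delta$, and the supremum norm, are controlled by $C_n\|g\|_0$.

Now let $r=k+\alpha$, with $k\ge1$ an integer and $0\le\alpha<1$. We work in a fixed finite atlas. For an inverse branch $b$ of $f^n$,
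\[
D^k\big[(e^{S_n\phi}g)\circ b\big]=e^{S_n\phi\circ b}\,(D^kg\circ b)(Db,\dots,Db)+\sum_{j<k}c_j\cdot(D^jg\circ b),
\]
where the coefficients $c_j$ are of class $C^\alpha$ and do not depend on $g$. On balls of sufficiently small radius, depending on $n$, continuity gives
\[
\sum_b\sup e^{S_n\phi\circ b}\,\sup\|Db\|^r\le CQ_n(r).
\]
If $\alpha=0$, we get $\|\cL_\phi^ng\|_r\le CQ_n(r)\|g\|_r+C_n\|g\|_{k-1}$. If $\alpha>0$, the increments of $D^kg\circ b$ contribute at most $CQ_n(r)\|g\|_r$ to the H\"older constant on these balls. All other contributions to $\|\cL_\phi^ng\|_r$ are at most $C_n\|g\|_k$. In both cases we conclude by the interpolation inequality $\|g\|_{r'}\le\vep\|g\|_r+C_\vep\|g\|_0$ for $r'<r$.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{l.test}
Suppose that $\|g_i\|_r\le C$ and $\|g_i\|_0\to0$. Let $\Delta_i$ be finite linear combinations of point evaluations, of norm at most $C$ on $C^r$. If $|\Delta_i(\cL_\phi^ng_i)|\ge W$ for all $i$, then $\|\cL_\phi^n\|_{\mathrm{ess}}\ge W/(2C^2)$.
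\end{lemma}

\begin{proof}
Let $K$ be compact, and pass to a subsequence along which $Kg_i$ converges. For fixed $i$ we have $\Delta_i(\cL_\phi^ng_j)\to0$ as $j\to\infty$. Therefore
\[
W\le\lim_j|\Delta_i\cL_\phi^n(g_i-g_j)|\le2C^2\|\cL_\phi^n-K\|+C\lim_j\|Kg_i-Kg_j\|_r .
\]
Now let $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.A}]
The upper bounds follow from Lemma~\ref{l.LY}, Hennion's theorem and Proposition~\ref{p.var}. For the lower bounds, fix $n$.

Let $r<1$. Choose pairs $(x_i,x_i')$, with $d(x_i,x_i')\to0$, for which the sum defining $Z_n(r)$ is at least $Z_n(r)/2$. Put
\[
g_i=\sum_{f^n(y)=x_i}\big(d(y,y')-d(\cdot,y)\big)_+^r,\qquad
\Delta_iG=\frac{G(x_i)-G(x_i')}{d(x_i,x_i')^r}.
\]
Distinct points in a fibre of $f^n$ are uniformly separated. So, for large $i$, the summands have disjoint supports, $|g_i|_r\le1$, $g_i(y)=d(y,y')^r$ and $g_i(y')=0$. Hence $\Delta_i(\cL_\phi^ng_i)\ge Z_n(r)/2$, and Lemma~\ref{l.test} gives $\|\cL_\phi^n\|_{\mathrm{ess}}\ge Z_n(r)/C$.

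Now let $f$ be a $C^1$ local diffeomorphism and let $r$ be any admissible exponent. Choose $x$ attaining $Q_n(r)$, and write $A_y=Df^n(y)^{-1}$ for $y\in f^{-n}(x)$. If $(e_j)$ is an orthonormal basis of $T_xM$, then $\|A_y\|^r\le m^{r/2}\sum_j|A_ye_j|^r$. So there is a unit vector $v$ with
\[
W:=\sum_ye^{S_n\phi(y)}|A_yv|^r\ge m^{-1-r/2}Q_n(r).
\]
Fix a smooth function $\beta$ on $\R$ that equals $1$ near $0$ and vanishes outside $[-\frac12,\frac12]$. With $t_y=\vep|A_yv|$, $N=\lfloor r\rfloor+1$ and $x_j=\exp_x(j\vep v)$, define
\[
g_\vep=\sum_yt_y^r\,\beta\Big(\frac{d(\cdot,y)}{t_y}\Big),\qquad
\Delta_\vep G=\vep^{-r}\sum_{j=0}^N(-1)^j\binom NjG(x_j).
\]
For $\vep$ small, depending on $n$, the bumps have disjoint supports, and $\|g_\vep\|_r\le C$ by scaling. The usual estimate for finite differences along a geodesic gives $|\Delta_\vep G|\le C\|G\|_r$. For $1\le j\le N$, the preimage of $x_j$ near $y$ lies at distance $jt_y+o(\vep)$ from $y$, hence outside the support of $g_\vep$. Therefore $\Delta_\vep(\cL_\phi^ng_\vep)=\vep^{-r}\cL_\phi^ng_\vep(x)=W$. Letting $\vep\to0$, Lemma~\ref{l.test} gives $\|\cL_\phi^n\|_{\mathrm{ess}}\ge Q_n(r)/C$.

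Taking $n$-th roots completes the proof.
\end{proof}

\section{Ruelle-Perron-Frobenius operator in $C^r$: spectral gap and statistical consequences}\label{s.gap}

We write $T=\la^{-1}\cL_\phi$. Eigenfunctions in $C^r$ are continuous, so all eigenvalues of $T$ have modulus at most $1$. On the other hand $\|T^n1\|_0\ge1$. Thus, if $\ress(T|C^r)<1$ or if there is a spectral gap, the spectral radius of $T$ on $C^r$ is $1$.

\subsection{Consequences of the spectral gap}

\begin{proposition}\label{p.necessary}
If $\cL_\phi$ has a spectral gap on $C^r$, then there is a unique folding equilibrium state and the conclusions of Corollary~\ref{c.1} hold.
\end{proposition}

\begin{proof}
The powers $T^n$ converge exponentially fast to a positive projection $\Pi$ of rank one. With $h=\Pi1$ we have $|\Pi g|\le\|g\|_0h$. Hence $\Pi g=\nu(g)h$ for a probability $\nu$, and $Th=h$, $T^*\nu=\nu$, $\nu(h)=1$. The identity
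\begin{equation}\label{e.duality}
\int(v\circ f^n)\,g\,d\nu=\int v\,T^ng\,d\nu
\end{equation}
shows that $\mu=h\nu$ is invariant. Applied to $gh$, it gives \eqref{e.decay}.

Taking the supremum in \eqref{e.decay} over $|v|\le1$, we see that $\mathbb E_\mu(g\,|\,f^{-n}\cB)$ tends to $\int g\,d\mu$ exponentially fast in $L^1(\mu)$. Being uniformly bounded, it does so in $L^2(\mu)$ too. This gives exactness and, by Gordin's theorem \cite{Go69}, the central limit theorem.

The operator $\cL_{\phi+\psi}=\cL_\phi(e^\psi\,\cdot)$ depends analytically on $\psi\in C^r$. By perturbation theory of simple eigenvalues, the gap persists for small real $\psi$, and the leading eigenvalue $e^{P_0(\phi+\psi)}$ is analytic. Its logarithmic derivative at $0$ is $\psi\mapsto\nu(\psi h)=\int\psi\,d\mu$. If $\eta$ is a folding equilibrium state for $\phi$, then $P_0(\phi+t\psi)\ge P_0(\phi)+t\int\psi\,d\eta$ for all real $t$. So $\int\psi\,d\eta=\int\psi\,d\mu$ for all $\psi\in C^r$, that is, $\eta=\mu$. Such an $\eta$ exists by Proposition~\ref{p.var}.
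\end{proof}

\subsection{The peripheral spectrum}\label{ss.peripheral}

In this subsection we assume that $\ress(T|C^r)<1$, and we look for conditions that imply the gap. \emph{It is enough to treat $r<1$.} Indeed, if $r\ge1$ then $P_r(\phi)<P_0(\phi)$ by Theorem~\ref{t.A}, so $\ress(T|C^{1/2})<1$ by Lemma~\ref{l.rstar}. The generalized eigenspaces in $C^r$ are contained in those in $C^{1/2}$, and $T$ has an eigenvalue of modulus $1$ on $C^r$. So a gap on $C^{1/2}$ implies a gap on $C^r$.

Let then $r<1$. By Theorem~\ref{t.A} and Lemma~\ref{l.LY}, there is $\theta<1$ such that
\begin{equation}\label{e.LY}
\|T^ng\|_r\le C\theta^n\|g\|_r+C_n\|g\|_0 .
\end{equation}
We call an eigenvalue of modulus $1$, and its eigenfunctions, \emph{peripheral}. Let $k\ge1$ be the largest order of a pole of $R(z)=(z-T)^{-1}$ on the unit circle. The first lemma is the standard Perron-Frobenius argument.

\begin{lemma}\label{l.PF}
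There are a nonzero function $h\ge0$ in $C^r$ and a probability $\nu$ with $Th=h$ and $T^*\nu=\nu$, such that:
\begin{itemize}
\item[(a)] if $k\ge2$, then $\nu(h)=0$;
\item[(b)] if $k=1$, then $\nu(h)=1$, and $|g|\le\|g\|_0h$ for every peripheral eigenfunction $g$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|z|>1$ the Neumann series gives $|R(z)g|\le\|g\|_0R(|z|)1$ pointwise. Hence $1$ is a pole of order $k$, and $A=\lim_{t\downarrow1}(t-1)^kR(t)$ is a nonzero positive operator with $TA=AT=A$. Put $h=A1$. Since $|Ag|\le\|g\|_0h$, there is $x_0$ with $h(x_0)>0$, and $\nu(g)=Ag(x_0)/h(x_0)$ defines a probability with $T^*\nu=\nu$.

If $k\ge2$ then $A^2=0$, which gives (a). If $k=1$, then $A$ is the projection onto $\ker(T-1)$ and is the limit of the Ces\`aro averages of $T^n$. So $\nu(h)=1$, and the rest of (b) follows by averaging the inequality $|g|=|T^ng|\le\|g\|_0T^n1$.
\end{proof}

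Without transitivity, $h$ may vanish and $\nu$ need not have full support. The next lemma places a folding equilibrium state on each of the sets $\supp\nu$ and $U=\{h>0\}$. For $x\in U$, define a probability $\eta_n^x$ on $f^{-n}(x)$ by
\[
\int g\,d\eta_n^x=\frac{T^n(hg)(x)}{h(x)} .
\]

\begin{lemma}\label{l.key}
\emph{(a)} Some folding equilibrium state is carried by $\supp\nu$.

\emph{(b)} For $x\in U$, every limit point $\mu$ of $\frac1n\sum_{j=1}^n\eta_j^x$ is a folding equilibrium state, and $\mu(U)=1$.
\end{lemma}

\begin{proof}
(a) The relation $T^*\nu=\nu$ implies $f^{-1}(\supp\nu)\subset\supp\nu$. It also gives points $x_n\in\supp\nu$ with $\cL_\phi^n1(x_n)\ge\la^n$. Let $\eta_n$ be the probability on $f^{-n}(x_n)$ proportional to $e^{S_n\phi}$. Then $H(\eta_n)+\int S_n\phi\,d\eta_n\ge n\log\la$, and $\bar\eta_n$ is carried by $\supp\nu$. Apply Lemma~\ref{l.fibre}.

(b) We have $f^j_*\eta_n^x=\eta_{n-j}^x$ and
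\[
H(\eta_n^x)+\int S_n\phi\,d\eta_n^x=n\log\la+\log h(x)-\int\log h\,d\eta_n^x\ge n\log\la+\log\frac{h(x)}{\|h\|_0}.
\]
By Lemma~\ref{l.fibre}, $\mu$ is a folding equilibrium state.

It remains to show that no mass escapes to $\{h=0\}$. Let $u_\vep=(\min\{h,2\vep-h\})_+$. Then $0\le u_\vep\le\min\{h,\vep\}$, $|u_\vep|_r\le|h|_r$, and $u_\vep=h$ on $\{h<\vep\}$. Let $\Pi$ be the spectral projection for the peripheral eigenvalues, and let $E$ be its finite-dimensional range. The norm of $(T|E)^{-n}$ is $O(n^{k-1})$, so \eqref{e.LY} gives
\[
\|\Pi u_\vep\|_r=\|(T|E)^{-n}\Pi T^nu_\vep\|_r\le Cn^{k-1}\big(\theta^n\|h\|_r+C_n\vep\big)
\]
for every $n$. Thus $\Pi u_\vep\to0$ as $\vep\to0$.

Since $0\le T^nu_\vep\le h$ and $T^n(1-\Pi)\to0$, the forward orbit of $\Pi u_\vep$ is bounded. The vectors of $E$ with bounded forward orbit are the sums of eigenvectors, and $T$ is power bounded on this subspace. Hence
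\[
\limsup_n\eta_n^x(\{h<\vep\})\le\limsup_n\frac{T^nu_\vep(x)}{h(x)}\le\frac{C\|\Pi u_\vep\|_r}{h(x)} .
\]
The set $\{h<\vep\}$ is open, so its $\mu$-measure obeys the same bound. Letting $\vep\to0$ gives $\mu(\{h=0\})=0$.
\end{proof}

\begin{proposition}\label{p.sufficient}
If there is a unique folding equilibrium state $\mu$ and it is totally ergodic, then $\cL_\phi$ has a spectral gap on $C^r$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l.key}, $\mu$ gives full measure to both $\supp\nu$ and $U$. So these sets meet, $\nu(h)>0$, and $k=1$ by Lemma~\ref{l.PF}. Moreover $\frac1n\sum_{j=1}^n\eta_j^x\to\mu$ for every $x\in U$.

Let $g\ne0$ and $Tg=\omega g$ with $|\omega|=1$. By Lemma~\ref{l.PF}(b) we can write $g=uh$, where $u$ is bounded, continuous on $U$ and zero elsewhere. In particular $u$ is continuous $\mu$-almost everywhere. Also
\begin{equation}\label{e.harm}
\int u\,d\eta_n^x=\omega^nu(x)\qquad(x\in U).
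\end{equation}
If $\omega=1$, averaging \eqref{e.harm} gives $u(x)=\int u\,d\mu$ on $U$. Thus the eigenvalue $1$ is simple, and the Ces\`aro averages of $T^ng_1$ converge to $\nu(g_1)h$ for every $g_1\in C^r$. By the definition of $\eta_n^x$, it follows that $\mu=h\nu$.

For general $\omega$, averaging the modulus of \eqref{e.harm} gives $|u(x)|\le\int|u|\,d\mu$ on $U$. So $u\ne0$ in $L^2(\mu)$. Identity \eqref{e.duality}, which only uses $T^*\nu=\nu$, yields
\[
\int(\bar u\circ f)\,u\,d\mu=\int\bar u\,Tg\,d\nu=\omega\int|u|^2\,d\mu .
\]
Equality holds in the Cauchy-Schwarz inequality, so $u\circ f=\bar\omega u$ $\mu$-almost everywhere.

Fix $j\ge1$, and choose $g_1\in C^r$ with $c=\int u^jg_1\,d\mu\ne0$. Let $\omega_1,\dots,\omega_N$ be the peripheral eigenvalues. Since $k=1$, there are constants $c_i$ such that
\[
\bar\omega^{jn}c=\int(u^j\circ f^n)\,g_1\,d\mu=\int u^j\,T^n(g_1h)\,d\nu=\sum_{i=1}^Nc_i\omega_i^n+o(1).
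\]
Multiplying by $\omega^{jn}$ and averaging in $n$, we see that $\bar\omega^j$ is one of the $\omega_i$. As $j$ is arbitrary, $\omega^p=1$ for some $p\ge1$. Then $u$ is $f^p$-invariant, hence a nonzero constant $\mu$-almost everywhere, and so $\omega=1$.
\end{proof}

When $h$ is positive there is a simpler criterion.

\begin{lemma}\label{l.positive}
Suppose that $T$ fixes a function $h>0$ in $C^r$. Let $uh$ be a peripheral eigenfunction, with eigenvalue $\omega$, and let $K$ be the set where $|u|$ is maximal. Then $f^{-1}(K)\subset K$, and $u=\omega\,u\circ f$ on $f^{-1}(K)$. If every such $u$ is constant, then $\cL_\phi$ has a spectral gap on $C^r$.
\end{lemma}

\begin{proof}
The number $\omega u(x)$ is a convex combination, with positive weights, of the values of $u$ on $f^{-1}(x)$. This gives the first claim. Since $T^n1\le h/\min h$, the operator $T$ is power bounded on $C^0(M)$, so $k=1$. If every $u$ is constant, then $1$ is the only peripheral eigenvalue and it is simple.
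\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{t.B} and Corollary~\ref{c.1}]
Corollary~\ref{c.1} and part (1) follow from Propositions~\ref{p.necessary} and~\ref{p.sufficient}, because exact measures are totally ergodic. Under (iii), Lemma~\ref{l.rstar} gives $r_*>0$ and $P_r(\phi)<P_0(\phi)$ for $r<r_*$. So (3) follows from Theorem~\ref{t.A} and (1).

Finally, let $f$ be a $C^1$ local diffeomorphism with a gap on $C^r$. The equality in Theorem~\ref{t.A} gives $P_r(\phi)<P_0(\phi)$. By Lemma~\ref{l.rstar}, $r<r_*$ and the folding equilibrium state $\mu$ has $\chi(\mu)>0$. Being ergodic, $\mu$ is expanding. Together with (1) and (3), this proves (2).
\end{proof}

We shall use the fact that almost every ergodic component of an equilibrium state is an equilibrium state.

\begin{proof}[Proof of Corollary~\ref{c.2}]
Every equilibrium state, if there is any, is expanding. By Lemma~\ref{l.entropy} and the hypothesis, $\Ptop(f,\phi)=P_0(\phi)$, and the equilibrium states are exactly the folding equilibrium states. By Lemma~\ref{l.rstar} and Theorem~\ref{t.A}, we have $r_*>0$ and $\ress(T|C^r)<1$ for admissible $r<r_*$.

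The passage to a gap is as in \cite{BC23}. We may assume $r<1$. The zero set of the function $h$ of Lemma~\ref{l.PF} is closed and backward invariant, hence empty. Likewise $K=M$ in Lemma~\ref{l.positive}, so $u=\omega\,u\circ f$ everywhere. Then $T(u^jh)=\omega^ju^jh$ for all $j\ge1$. There are finitely many peripheral eigenvalues, so $\omega^p=1$ for some $p\ge1$. The continuous function $u^p$ is constant on a dense backward orbit, hence constant. Since $M$ is connected, $u$ is constant. This proves the gap, and uniqueness follows from Proposition~\ref{p.necessary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.C}]
Under (H1) and (H2), Proposition~\ref{p.var} gives $e^{P_s(0)}\le qL^s+(\deg(f)-q)\sigma^{-s}$ and $e^{P_0(\phi)}\ge\deg(f)e^{\inf\phi}$. So \eqref{e.C} implies the general hypothesis.

That hypothesis gives $P_s(\phi)\le\sup\phi+P_s(0)<P_0(\phi)$. Hence $s<r_*$, and $\ress(T|C^r)<1$ for admissible $r\le s$. We may assume $r<1$. Choose $\kappa>e^{P_s(0)}$ with $\vartheta:=e^{\sup\phi}\kappa/\la<1$. Then $\sum_{f^n(y)=x}\ell_n(y)^s\le C\kappa^n$ for all $x$ and $n$.

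Let $x,x'\in M$ be arbitrary, and join them by a minimizing geodesic $\gamma:[0,1]\to M$. For $y\in f^{-n}(x)$, let $\gamma_y$ be the lift of $\gamma$ by $f^n$ that starts at $y$, and put $y'=\gamma_y(1)$. For each $t$, the points $\gamma_y(t)$ run through the fibre of $\gamma(t)$. Since $s\ge1$, Jensen's inequality gives
\[
\sum_yd(y,y')^s\le d(x,x')^s\int_0^1\sum_y\ell_n(\gamma_y(t))^s\,dt\le C\kappa^n .
\]
Put $\delta_n=\vartheta^{n/(2s)}$. At most $C\kappa^n\vartheta^{-n/2}$ points $y$ have $d(y,y')>\delta_n$, and each has weight $\la^{-n}e^{S_n\phi(y)}\le\la^{-n}e^{n\sup\phi}$. Therefore, for every $g\in C^r$,
\begin{equation}\label{e.couple}
\la^{-n}\sum_ye^{S_n\phi(y)}|g(y)-g(y')|\le C\vartheta^{n/2}\|g\|_0+\delta_n^r\,|g|_r\|T^n1\|_0\longrightarrow0,
\end{equation}
because $\|T^n1\|_0^{1/n}\to1$.

Let $h$ be given by Lemma~\ref{l.PF}. If $h(x')=0$, then $h(y')=0$ for all $y'$, and \eqref{e.couple} shows that $h(x)=T^nh(x)=0$ for every $x$. This is impossible, so $h>0$. Now let $u,\omega,K$ be as in Lemma~\ref{l.positive}, and take $x'\in K$. Then $u(y')=\omega^nu(x')$ for all $y'\in f^{-n}(x')$. So
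\[
\omega^n\big(u(x)-u(x')\big)=\la^{-n}\sum_ye^{S_n\phi(y)}\frac{h(y)}{h(x)}\big(u(y)-u(y')\big),
\]
which tends to $0$ by \eqref{e.couple}. Thus $u$ is constant, and the gap follows.

Finally let $s\ge m$, so that $P_m(\phi)<P_0(\phi)$. Let $\eta$ be ergodic. By Lemma~\ref{l.entropy}, if $\chi(\eta)<0$ then $h_\eta(f)+\int\phi\,d\eta\le P_m(\phi)$, and otherwise $h_\eta(f)=F(\eta)$. Hence $\Ptop(f,\phi)=P_0(\phi)$, and the unique folding equilibrium state is the only ergodic equilibrium state. It is therefore the only equilibrium state.
\end{proof}

\begin{remark}\label{r.compare}
The proof in \cite{CV13} works with $1\le L\le2$, the range of its Lemma~3.5. In that range $L^\alpha[1+(L-1)^\alpha]\ge L$ and $\sigma^{-\alpha}\ge\sigma^{-1}$. So condition (3.2) of \cite{CV13}, together with the bound on the oscillation in its hypothesis (P), implies \eqref{e.C} with $s=1$. The condition on the H\"older constant of $e^\phi$ is not needed.

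The identification of $h\nu$ with the equilibrium state is taken in \cite{CV13} from \cite{VV10}. Let
\[
G(t)=-t\log t-(1-t)\log(1-t)+t\log q+(1-t)\log(\deg(f)-q).
\]
The hypotheses of \cite[\S3.1]{VV10} provide $\gamma<1$ and a counting exponent $c_\gamma\ge\sup_{t>\gamma}G(t)$ such that $L^\gamma<\sigma^{1-\gamma}$ and $\sup\phi-\inf\phi+c_\gamma+m\log L<\log\deg(f)$. Put $w(t)=t\log L-(1-t)\log\sigma$. By Gibbs' inequality and the minimax theorem,
\[
\inf_{s\ge m}\log\big(qL^s+(\deg(f)-q)\sigma^{-s}\big)=\max_{t\in[0,1],\,w(t)\ge0}\{G(t)+mw(t)\}\le c_\gamma+m\log L .
\]
So, in our setting, those hypotheses imply \eqref{e.C} for some $s\ge m$.
\end{remark}

\section{Examples}\label{s.examples}

We begin with the map of Theorem~\ref{t.D}. Its only neutral ergodic measure lies on an invariant circle along which the map expands, and this prevents it from ever being an equilibrium state.

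\begin{proof}[Proof of Theorem~\ref{t.D}]
The matrix $Df$ is triangular, with diagonal entries $2$ and
\[
a(x,y)=2-\cos^2(\pi x)\cos(2\pi y)\ge1 .
\]
Equality holds only at the fixed point $o=(0,0)$. So $f$ is a local diffeomorphism that is not uniformly expanding.

Since $a\ge2-|\cos2\pi y|$, a vertical segment of length at least $\delta$ is mapped to a vertical segment that is longer by at least some $c(\delta)>0$. After a number of iterates depending only on $\delta$, it covers a whole vertical circle. As the first coordinate is doubled, every open rectangle eventually covers $\T^2$. Thus $f$ is topologically exact, and all backward orbits are dense.

The Lyapunov exponents of an ergodic measure $\eta$ are $\log2$ and $\int\log a\,d\eta$. So $\eta$ is expanding unless $\eta=\delta_o$, and $\chi(\delta_o)=0$. It follows that $r_*=\infty$, and that $h_\eta(f)=F(\eta)$ for all invariant $\eta$. In particular, equilibrium states exist.

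On the invariant circle $\{y=0\}$, the map $f$ is the doubling map. The restriction of the H\"older potential $\phi$ to this circle has a unique equilibrium state, which is fully supported on the circle \cite{Bo75}. Hence $\Ptop(f,\phi)>\phi(o)$, and $\delta_o$ is not an equilibrium state. So all equilibrium states are expanding, and Corollaries~\ref{c.2} and~\ref{c.1} apply.
\end{proof}

\begin{remark}
No such example can have a negative exponent. Let $f$ be a $C^1$ local diffeomorphism, let $\chi(\eta)<0$ and let $r<1$. By \eqref{e.dual} there is a continuous $\psi$ such that $\phi_0=\psi-(\log\cL_\psi1)\circ f$ satisfies $F(\eta)+\int\phi_0\,d\eta>r\chi(\eta)$. Since $\cL_{\phi_0}1=1$, we get $P_r(\phi_0)>0=P_0(\phi_0)$. The inequality $P_r>P_0$ persists for a smooth $\phi$ uniformly close to $\phi_0$. For this $\phi$ there is no gap on $C^r$.
\end{remark}

\begin{example}[The range of oscillations is optimal]\label{ex.sharp}
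Fix an integer $D\ge2$ and $\vep>0$. Let $g$ be a smooth circle map of degree $D$ with $g(0)=0$, $g'(0)=1$ and $1<g'\le D+\vep$ elsewhere. It satisfies (H1) and (H2) with $L=q=1$, where $\cA$ is a small interval $I$ around $0$. The smooth potential $\phi=-\log g'$ has oscillation at most $\log(D+\vep)$. Ruelle's inequality $h_\eta(g)\le\int\log g'\,d\eta$ shows that $P_0(\phi)=0$ and that $\delta_0$ is a folding equilibrium state. It is not expanding, so by Theorem~\ref{t.B} there is no gap on any $C^r$.

For $q\ge2$, take $f(x,y)=(qx,g(y))$, $\cA=S^1\times I$ and $\phi=-\log g'(y)$. Then (H1) and (H2) hold with $L=1$, and $\deg(f)/q=D$. Now $P_0(\phi)=\log q$ is attained by the non-expanding measure $\Leb\times\delta_0$, so again there is no gap.
\end{example}

\begin{example}[The three conditions in (iii) are needed]
Let $R$ be a smooth circle diffeomorphism and $f(x,y)=(2x,R(y))$. Let $\phi$ be a smooth function of $y$ that is maximal exactly on a finite $R$-invariant set $O$. The folding equilibrium states are the products of Lebesgue measure with the invariant probabilities on $O$. If $O$ consists of two repelling fixed points, they are all expanding but there is more than one. If $O$ is a repelling orbit of period two, only total ergodicity fails. If $O$ is an attracting fixed point, only expansion fails.
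\end{example}

\begin{example}[Metric entropy cannot replace folding entropy]
Let $G_1,G_2$ be smooth diffeomorphisms of $\R^2$ that are the identity outside the unit disc. Suppose that $G_1(z)=z/2$ for $|z|\le1/2$, and that $G_2$ has a horseshoe $\Omega\subset\{|z|\le1/2\}$ of entropy at least $\log8$. For large $k$ put $\rho=2^{-k-2}$. Define $\Psi:\T^2\to\T^2$ by $\Psi(z)=\rho\,G_1^kG_2^k(z/\rho)$ on the closed disc $B$ of radius $\rho$ about $0$, and by the identity elsewhere. Let $f(z)=2^k\Psi(z)$ and $\phi=0$.

Then $\la=\deg(f)=4^k$ and $T1=1$. On $\rho\Omega$ the map $f$ is conjugate to $G_2^k|\Omega$, so $h_{\mathrm{top}}(f)\ge k\log8>\log\la$. Each point has at most one preimage in $B$. We have $\ell_1=2^{-k}$ outside $B$ and $\ell_1\le C^k$ on $B$, with $C\ge1$ independent of $k$. Hence
\[
Q_1(r)\le C^{kr}+(4^k-1)2^{-kr}.
\]
For large $k$, the right side equals $4^k$ at $r=0$ and has negative derivative there. So $\ress(\cL_0|C^r)<\la$ for small $r$.

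The point $p=\frac{2^{k-1}}{2^k-1}(1,1)$ is fixed. On the unit square centered at $p$, the contraction $z\mapsto p+2^{-k}(z-p)$ avoids $B$, so it is an inverse branch of $f$. Thus every nonempty closed backward invariant set contains $p$. In Lemma~\ref{l.positive} this forces $\omega=1$. Applying that lemma to $c\pm u$, for a real fixed function $u$ and a large constant $c$, we see that $u$ attains both its maximum and its minimum at $p$. So $u$ is constant.

Therefore $\cL_0$ has a spectral gap on $C^r$ for small $r$, although $\la<e^{\Ptop(f,0)}$. By Lemma~\ref{l.entropy}, no measure of maximal entropy is expanding.
\end{example}

\begin{thebibliography}{BBCS24}

\bibitem[ABL11]{ABL11} A.~B. Antonevich, V.~I. Bakhtin and A.~V. Lebedev, On $t$-entropy and variational principle for the spectral radii of transfer and weighted shift operators, \emph{Ergodic Theory Dynam. Systems} 31 (2011), 995--1042.

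\bibitem[AM06]{AM06} A. Arbieto and C. Matheus, Fast decay of correlations of equilibrium states of open classes of non-uniformly expanding maps and potentials, arXiv:math/0603629.

\bibitem[ARS19]{ARS19} S.~M. Afonso, V. Ramos and J. Siqueira, Equilibrium states for non-uniformly hyperbolic systems: statistical properties and analyticity, arXiv:1908.00066.

\bibitem[BBCS24]{BBCS24} C. Bocker, R. Bortolotti, A. Castro and S. Santana, Regularity, linear response formula and differentiability of the free energy for non-uniformly expanding local homeomorphisms, arXiv:2410.12038.

\bibitem[BC23]{BC23} T. Bomfim and V. Carneiro, Thermodynamical and spectral phase transition for local diffeomorphisms in the circle, \emph{Nonlinearity} 36 (2023), 6513--6545; arXiv:2106.08436.

\bibitem[BC25]{BC25} T. Bomfim and V. Carneiro, Density of spectral gap property for positively expansive dynamics and smooth potentials, with applications to the phase transition problem, arXiv:2505.23934.

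\bibitem[BCV16]{BCV16} T. Bomfim, A. Castro and P. Varandas, Differentiability of thermodynamical quantities in non-uniformly expanding dynamics, \emph{Adv. Math.} 292 (2016), 478--528.

\bibitem[BF23]{BF23} T. Bomfim and A. Fernandes, Phase transitions for transitive local diffeomorphism with break points on the circle and H\"older continuous potentials, arXiv:2310.07034.

\bibitem[Bo75]{Bo75} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem[CFH08]{CFH08} Y.-L. Cao, D.-J. Feng and W. Huang, The thermodynamic formalism for sub-additive potentials, \emph{Discrete Contin. Dyn. Syst.} 20 (2008), 639--657.

\bibitem[CL97]{CL97} J. Campbell and Y. Latushkin, Sharp estimates in Ruelle theorems for matrix transfer operators, \emph{Comm. Math. Phys.} 185 (1997), 379--396.

\bibitem[CV13]{CV13} A. Castro and P. Varandas, Equilibrium states for non-uniformly expanding maps: decay of correlations and strong stability, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013), 225--249; arXiv:1205.5358.

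\bibitem[GL03]{GL03} V.~M. Gundlach and Y. Latushkin, A sharp formula for the essential spectral radius of the Ruelle transfer operator on smooth and H\"older spaces, \emph{Ergodic Theory Dynam. Systems} 23 (2003), 175--191.

\bibitem[Go69]{Go69} M.~I. Gordin, The central limit theorem for stationary processes, \emph{Soviet Math. Dokl.} 10 (1969), 1174--1176.

\bibitem[He93]{He93} H. Hennion, Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens, \emph{Proc. Amer. Math. Soc.} 118 (1993), 627--634.

\bibitem[Kl20]{Kl20} B. Kloeckner, An optimal transportation approach to the decay of correlations for non-uniformly expanding maps, \emph{Ergodic Theory Dynam. Systems} 40 (2020), 714--750.

\bibitem[Liu03]{Liu03} P.-D. Liu, Ruelle inequality relating entropy, folding entropy and negative Lyapunov exponents, \emph{Comm. Math. Phys.} 240 (2003), 531--538.

\bibitem[LP82]{LP82} \'E. Le Page, Th\'eor\`emes limites pour les produits de matrices al\'eatoires, Lecture Notes in Math. 928, Springer, 1982, 258--303.

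\bibitem[LWZ20]{LWZ20} Z. Li, W. Wu and Y. Zhu, Preimage pressure, stable pressure and equilibrium states, \emph{J. Differential Equations} 269 (2020), 6311--6342.

\bibitem[Ru96]{Ru96} D. Ruelle, Positivity of entropy production in nonequilibrium statistical mechanics, \emph{J. Statist. Phys.} 85 (1996), 1--23.

\bibitem[RV17]{RV17} V. Ramos and M. Viana, Equilibrium states for hyperbolic potentials, \emph{Nonlinearity} 30 (2017), 825--847.

\bibitem[VV10]{VV10} P. Varandas and M. Viana, Existence, uniqueness and stability of equilibrium states for non-uniformly expanding maps, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 555--593; arXiv:0803.2654.

\end{thebibliography}

\end{document}
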